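# An explicit contraction of the space of rational maps, and Barlev's theorems on generic data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barlev proved that pullback of D-modules from $\mathrm{Bun}_G$ to the prestack of $G$-bundles with a generic reduction to $H$ is fully faithful when $G/H$ is rational, and has a left adjoint when $H$ is a Borel subgroup. We give a short proof that does not use Gaitsgory's contractibility theorem, the Ran space, or the Drinfeld–Simpson theorem. The main step is one formula. Rational maps to an open subset of affine space form an increasing union of subfunctors, each contracted by multiplication by a function $t/(t+(1-t)u)$. We also give a short proof of Barlev's comparison of the three models of generic data.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $0$. Let $X$ be a smooth connected projective curve over $k$, with function field $K$. A *prestack* is a presheaf of spaces on affine $k$-schemes of finite type. We write $\mathfrak D(\mathcal Z)$ for the category of D-modules on a prestack $\mathcal Z$.

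A *domain* over a finite type scheme $S$ is an open subset $U\subset S\times X$ that surjects onto $S$. It suffices to check surjectivity on $k$-points. Domains are stable under pullback and finite intersection. Any open subset of $S\times X$ is a domain over its image, which is open in $S$.

The prestack of rational maps from $X$ to a scheme $Y$ is
$$\mathrm{GMap}(Y)(S)=\operatorname*{colim}_{U\text{ a domain over }S}\mathrm{Hom}(U,Y).$$
Let $G$ be a connected reductive group, $B$ a Borel subgroup, and $H$ a closed subgroup. An $S$-point of $\mathrm{Bun}_G^{H\text{-gen}}$ is a $G$-torsor $P$ on $S\times X$ with a section of $P/H$ over a domain, taken up to shrinking the domain. Let
$$p:\mathrm{Bun}_G^{H\text{-gen}}\to\mathrm{Bun}_G$$
be the projection.

Call a nonempty scheme a *chart* if it is a retract of an open subset of an affine space. A variety is *retract rational* if some dense open subset is a chart. Rational varieties are retract rational.

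**Theorem A.**

1. *If $G/H$ is retract rational, then $p^!:\mathfrak D(\mathrm{Bun}_G)\to\mathfrak D(\mathrm{Bun}_G^{H\text{-gen}})$ is fully faithful. The same holds after any base change.*
2. *If $H$ is parabolic, then $p^!$ has a left adjoint.*

Barlev [Bar, §6] proves (1) for rational $G/H$ and (2) for $H=B$, and remarks that (2) extends to parabolic subgroups. The case $H=B$ is the theorem displayed in his introduction.

His other main result is that three models of generic data (domains, quasi-maps and the Ran space) agree after fppf sheafification. It is stated and proved in §6 as Theorem B.

### Previous work

The core of Theorem A is the homological contractibility of spaces of rational maps, an idea of Drinfeld.

- Gaitsgory [Ga] proved contractibility in the Ran model. He treats affine space, passes to its open subsets by an infinite-codimension argument, and then glues.
- Barlev deduces Theorem A from Gaitsgory's theorem. He also uses a comparison of sites, the contractibility of the Ran space, and the Drinfeld–Simpson theorem [DS].
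- The $\ell$-adic treatment of Gaitsgory and Lurie [Lu2] also uses infinite codimension and the Drinfeld–Simpson argument.
- Beraldo, Kazhdan and Schlank [BKS] give a more direct proof for the target $\mathbb P^n$, using the Ran space.
- Grantcharov's notes [Gr] present a simplified proof of contractibility, due to Drinfeld, for maps to a semisimple group. Elmanto's thesis [El] treats a motivic version.

I have not been able to consult the arguments in [Gr] and [El]. I therefore cannot compare them in detail with Proposition 1 below, and I claim no priority over them.

### What is new

The contribution is the proof. Compared with [Ga], [Bar] and [Lu2], it makes three simplifications.

1. **Contractibility comes from an explicit homotopy** on subfunctors of $\mathrm{GMap}(Y)$ (§2). It needs no auxiliary model, ind-scheme presentation or codimension estimate. The only cohomology computed is that of $\mathbb A^1$.
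2. **The Drinfeld–Simpson theorem is not needed.** Generic triviality after a proper surjection and a Zariski cover is enough. This follows from Steinberg's theorem, which is also an input to [DS], with no deformation theory (Lemma 6).
3. **The comparison with the Ran model is checked on representable presheaves** (§6). There it says that one explicit sieve is a covering. This replaces both of Barlev's site-comparison lemmas.

The remaining steps are known, and I include their proofs. Gluing over an open cover of the target is from [Ga]. Clearing denominators, and obtaining the left adjoint from a proper Čech nerve, are from [Bar]. Passing from $B$-reductions to generic trivializations is from [DS]. A use of properness similar to that in Lemma 6 appears in [Ar].

## 2. The contraction

A *contraction* of a prestack $\mathcal Z$ is a map $h:\mathbb A^1\times\mathcal Z\to\mathcal Z$ such that $h(1,-)$ is the identity and $h(0,-)$ factors through $\mathrm{pt}=\operatorname{Spec}k$.

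**Proposition 1.** *Let $Y\subset\mathbb A^n$ be a nonempty open subset. Then $\mathrm{GMap}(Y)$ is the union of subfunctors $F_1\subset F_2\subset\cdots$, each of which has a contraction.*

*Proof.* Translate so that $0\in Y$. The functor $R=\mathrm{GMap}(\mathbb A^1)$ is a presheaf of rings with $R(k)=K$, and $\mathrm{GMap}(Y)\subset R^n$. An element $f\in R(S)^n$ has a specialization $f_s\in K^n$ at each $s\in S(k)$.

Call an element of $K^n$ *good at* $x\in X(k)$ if it is regular at $x$ and its value there lies in $Y$. Choose distinct points $x_1,x_2,\ldots\in X(k)$, and define subfunctors of $R^n$ by
$$F_m(S)=\{f\in R(S)^n:\ \text{for every }s\in S(k),\ f_s\text{ is good at one of }x_1,\dots,x_m\}.$$

*Their union is $\mathrm{GMap}(Y)$.* Let $f:U\to\mathbb A^n$ represent an element of $F_m(S)$. Each $f_s$ is good on a nonempty open subset of $X$, so $f^{-1}(Y)$ is a domain. Hence $f\in\mathrm{GMap}(Y)(S)$.

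Conversely, let $f:U\to Y$ be defined on a domain. Each fibre $U_s$ omits only finitely many points, so the open sets $\{s:(s,x_i)\in U\}$ cover $S$. Finitely many of them suffice, so $f\in F_m(S)$ for some $m$.

*Each $F_m$ has a contraction.* Choose a nonzero $u\in K$ that vanishes at $x_1,\dots,x_m$, and put
$$\varphi_t=\frac{t}{t+(1-t)u}.$$
Since $u$ is nonconstant, the denominator is nonzero in $K$ for every $t\in k$. So $\varphi$ is regular on a domain over $\mathbb A^1$, and
$$h(t,f)=\varphi_t\,f$$
defines a map $\mathbb A^1\times R^n\to R^n$. We have $\varphi_1=1$ and $\varphi_0=0$.

It remains to see that $h$ preserves $F_m$. By the definition of $F_m$, this is checked on $k$-points. If $t\ne0$, then $\varphi_t$ is regular with value $1$ at $x_1,\dots,x_m$, so $\varphi_tf$ is good at any of these points at which $f$ is good. If $t=0$, then $\varphi_tf=0$, which is good everywhere. ∎

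The straight-line homotopy $tf$ can leave $Y$. The homotopy above keeps the values at the $x_i$ fixed until $t=0$, where they jump. A family of rational maps can do this, since its domain need not contain the points $(0,x_i)$. For this reason $F_m$ is defined by a condition on the individual maps $f_s$, and not on the domain of the family.

## 3. From contractions to D-modules

We use the following general facts [Lu1]. Colimits of prestacks are computed objectwise and commute with base change. Every prestack is the colimit of the affine schemes mapping to it. For a topology $\tau$, a *$\tau$-equivalence* is a map inverted by $\tau$-sheafification. These maps are stable under colimits and base change, and include all $\tau$-locally surjective monomorphisms.

We use four standard properties of D-modules with $!$-pullback ([GR1], [GR2, Ch. 4]).

- **(D1)** Each $\mathfrak D(\mathcal Z)$ is cocomplete, and $\mathfrak D$ takes colimits of prestacks to limits of categories.
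- **(D2)** $\mathfrak D$ satisfies descent for fppf covers and for proper surjections [GR1, §3.2]. In particular, it inverts Zariski and fppf equivalences.
- **(D3)** For affine $S$, the functor $\mathfrak D(S)\to\mathfrak D(S\times\mathbb A^1)$ is fully faithful. This expresses $H^*_{\rm dR}(\mathbb A^1)=k$.
- **(D4)** Pullback along a proper schematic map has a left adjoint.

Call a map $\mathcal Z\to\mathcal W$ *acyclic* if $\mathfrak D(S)\to\mathfrak D(S\times_{\mathcal W}\mathcal Z)$ is fully faithful for every affine $S\to\mathcal W$. A limit of fully faithful functors is fully faithful. So by (D1) the same then holds for every prestack $S\to\mathcal W$, including $S=\mathcal W$. Call a prestack $\mathcal Z$ acyclic if $\mathcal Z\to\mathrm{pt}$ is. By (D3), $\mathbb A^1$ is acyclic.

**Lemma 2.**

1. *Acyclic prestacks are closed under retracts, pushouts, sequential colimits and Zariski equivalences.*
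2. *A prestack with a contraction is acyclic.*
3. *Let $W'\to W$ be a Zariski cover or a proper surjection of finite type schemes. A map $\mathcal Z\to W$ is acyclic if its base change to $W'$ is.*

*Proof.* Fix an affine $S$ and $M,N\in\mathfrak D(S)$, and put
$$\Phi(\mathcal Z)=\mathrm{Map}_{\mathfrak D(S\times\mathcal Z)}(\mathrm{pr}^!M,\mathrm{pr}^!N).$$
Then $\mathcal Z$ is acyclic exactly when $\Phi(\mathrm{pt})\to\Phi(\mathcal Z)$ is an equivalence for all $S,M,N$. The functor $\Phi$ takes colimits to limits and inverts Zariski equivalences. This gives (1).

Since $\mathbb A^1$ is acyclic, $\Phi(\mathcal Z)\to\Phi(\mathbb A^1\times\mathcal Z)$ is an equivalence. Restriction to $0$ and restriction to $1$ are both inverse to it, so they are homotopic. Suppose $h$ is a contraction to the point $z$. Then the composite
$$\Phi(\mathcal Z)\xrightarrow{z^*}\Phi(\mathrm{pt})\to\Phi(\mathcal Z)$$
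is $h(0,-)^*\simeq h(1,-)^*=\mathrm{id}$. The composite in the other order is also the identity. This gives (2).

For (3), take an affine $S\to W$, and let $S_\bullet$ be the Čech nerve of $S\times_WW'\to S$. By (D1) and (D2), the functor $\mathfrak D(S)\to\mathfrak D(S\times_W\mathcal Z)$ is the limit of the functors $\mathfrak D(S_n)\to\mathfrak D(S_n\times_W\mathcal Z)$. These are fully faithful, because each $S_n\to W$ factors through $W'$. ∎

**Proposition 3.** *Let $Y$ be an irreducible scheme of finite type covered by open charts. Then $\mathrm{GMap}(Y)$ is acyclic.*

*Proof.* For an open subset of an affine space, combine Proposition 1 and Lemma 2. The case of a chart follows by taking a retract.

Now induct on the number of charts. Write $Y=Y_1\cup Y_2$, where $Y_1$ is a chart and $Y_2$ is a union of fewer charts. The intersection $Y_{12}$ is nonempty, since $Y$ is irreducible. It is a chart: if $r$ is a retraction onto $Y_1$ from an open subset of affine space, then $Y_{12}$ is a retract of $r^{-1}(Y_{12})$.

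Inside $\mathrm{GMap}(Y)$ we have $\mathrm{GMap}(Y_1)\cap\mathrm{GMap}(Y_2)=\mathrm{GMap}(Y_{12})$. A pushout of sets along injections is a homotopy pushout. So $\mathrm{GMap}(Y_1)\cup\mathrm{GMap}(Y_2)$ is acyclic by Lemma 2(1).

The inclusion of this union in $\mathrm{GMap}(Y)$ is Zariski-locally surjective. Indeed, let $f:U\to Y$ be defined on a domain over $S$. Each $f^{-1}(Y_i)$ is a domain over its image, and these two images cover $S$. So the inclusion is a Zariski equivalence, and $\mathrm{GMap}(Y)$ is acyclic. ∎

*Remark.* Banecki [Ban, Thm. 1.1] shows that every smooth retract rational variety is covered by open charts. So Proposition 3 applies to every smooth rational $Y$, the generality suggested in the introduction of [Ga]. We will not use this.

## 4. Quasi-sections

Recall the fibrewise flatness criterion: a map from a line bundle to a vector bundle on $T\times X$ is injective with $T$-flat cokernel if and only if it is nonzero on every fibre over $T$.

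**Lemma 4.** *Zariski-locally on $T$, every domain $U$ over $T$ contains the complement of a relative effective Cartier divisor $D\subset T\times X$. In particular, domains are schematically dense.*

*Proof.* We may take $T$ affine. Then the pullback $\mathcal O(1)$ of an ample bundle on $X$ is ample on $T\times X$. Given $t\in T$, choose $z\in U$ over $t$. Some section $a$ of some $\mathcal O(r)$ satisfies $z\in\{a\ne0\}\subset U$. Shrink $T$ to a neighbourhood of $t$ inside the image of $\{a\neq0\}$. Now $a$ is nonzero on every fibre, so its zero scheme is the required divisor. ∎

Let $S$ be affine and $V$ a vector bundle on $S\times X$. Let $E$ be a locally closed subscheme of the bundle of lines $\mathbb P(V)$. Let $\mathrm{GSect}(E)$ be the prestack over $S$ whose points over $T\to S$ are the sections of $E$ on a domain over $T$, up to shrinking.

A *quasi-section* of $\mathbb P(V)$ over $T$ is a line bundle $L$ on $T\times X$ with a map $\kappa:L\to V_T$ that is nonzero on every fibre. It defines a section of $\mathbb P(V)$ on the domain $\{\kappa\ne0\}$. Let $\mathrm{QSect}(E)$ classify the quasi-sections whose associated generic section belongs to $\mathrm{GSect}(E)$. It comes with a map
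$$q:\mathrm{QSect}(E)\to\mathrm{GSect}(E).$$
Let $Q_\bullet$ be the Čech nerve of $q$. Thus $Q_n$ classifies tuples $(\kappa_0,\dots,\kappa_n)$ that define the same generic section. For $\mathbf d\in\mathbb Z^{n+1}$, let $Q_n^{\mathbf d}\subset Q_n$ be the locus where $L_i$ has fibre degree $d_i$. Degrees are locally constant, so $\coprod_{\mathbf d}Q_n^{\mathbf d}\to Q_n$ is a Zariski equivalence.

**Lemma 5.**

1. *The map $q$ is Zariski-locally surjective.*
2. *If $E$ is closed in $\mathbb P(V)$, then each $Q_n^{\mathbf d}$ is a projective $S$-scheme.*

*Proof.* (1) A generic section is a line subbundle of $V_T|_U$ for some domain $U$. Locally on $T$ we may shrink $U$ so that this line bundle has a generator, and then so that $U$ is the complement of a divisor $D$ as in Lemma 4. For large $r$ the generator extends to a map $\mathcal O(-rD)\to V_T$. This is the required quasi-section.

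(2) Quasi-sections of $\mathbb P(V)$ of fixed degree form a Quot scheme of $V$, which is projective over $S$ [Ni]. The subscheme $E$ is cut out by a map $W\to\mathrm{Sym}^rV^\vee$, for some $r$ and some vector bundle $W$. A tuple $(\kappa_i)$ belongs to $Q_n$ exactly when the induced maps
$$W_T\to L_i^{-r},\qquad \kappa_i\wedge\kappa_j:L_i\otimes L_j\to\Lambda^2V_T$$
vanish on a domain. By Lemma 4, this means that they vanish on $T\times X$. Since $X$ is projective, the vanishing of a map of vector bundles on $T\times X$ is a closed condition on $T$ [Ni]. So $Q_n^{\mathbf d}$ is closed in a product of Quot schemes. ∎

The description in (2) holds for all noetherian $T$ over $S$, and in particular for geometric points.

The next lemma uses two classical theorems. By Tsen's theorem, the function field of a curve over an algebraically closed field has cohomological dimension at most $1$. By Steinberg's theorem [St, Thm. 1.9], over a perfect field of cohomological dimension at most $1$, every torsor under a connected linear algebraic group is trivial.

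**Lemma 6.** *Let $P$ be a $G$-torsor on $S\times X$, with $S$ affine. There are a proper surjection $S'\to S$ and a Zariski cover $S''\to S'$, with $S''$ affine, such that $P$ is trivial on a domain over $S''$.*

*Proof.* Embed $G/B$ equivariantly in the projective space of a representation of $G$. Twisting by $P$ gives a closed embedding $E=P/B\subset\mathbb P(V)$.

Let $\eta$ be a geometric generic point of an irreducible component of $S$. By the theorems just recalled, $P$ is trivial over the function field of $X_\eta$. So $E$ has a rational section over $X_\eta$, and this extends to a section because $G/B$ is projective. Hence $\eta$ lifts to one of the projective $S$-schemes $Q_0^d$.

Take one such scheme for each component of $S$, and let $S'$ be their disjoint union. The image of $S'\to S$ is closed and contains all generic points, so this map is a proper surjection.

By construction, $P$ has a $B$-reduction on a domain over $S'$. Since $B$ is an iterated extension of copies of $\mathbb G_m$ and $\mathbb G_a$, every $B$-torsor is Zariski-locally trivial. So this domain is covered by open sets on which $P$ is trivial. Each is a domain over its image, and the images cover $S'$. Let $S''$ be the disjoint union of a finite affine refinement of this cover. ∎

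## 5. Proof of Theorem A

**(1)** We show that $p$ is acyclic. Let $S\to\mathrm{Bun}_G$ classify a torsor $P$, with $S$ affine. The base change of $p$ is
$$\mathrm{GSect}(P/H)\to S.$$
By Lemmas 6 and 2(3), we may assume that $P$ is trivial on a domain. Then this map is the projection $S\times\mathrm{GMap}(G/H)\to S$. The variety $G/H$ is irreducible and is covered by the translates of an open chart. So the projection is acyclic by Proposition 3.

**(2)** Consider the class of prestacks $a:\mathcal Z\to\mathrm{Bun}_G$ for which $a^!$ has a left adjoint. By (D4) it contains those that are proper and schematic over $\mathrm{Bun}_G$. By (D2) it is invariant under Zariski equivalences.

The class is also closed under colimits. Indeed, if $\mathcal Z=\operatorname{colim}\mathcal Z_i$ with each $\mathcal Z_i$ in the class, and $M\in\mathfrak D(\mathcal Z)$, then
$$\mathrm{Map}(M,a^!(-))=\lim_i\mathrm{Map}(M|_{\mathcal Z_i},a_i^!(-)).$$
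The right side is a limit of corepresentable functors. It is corepresentable because $\mathfrak D(\mathrm{Bun}_G)$ is cocomplete.

Fix an equivariant closed embedding of $G/H$ in the projective space of a representation. Let $\mathcal Q$ classify a $G$-torsor $P$ together with a quasi-section of $P/H$. Let $\mathcal Q_\bullet$ be the Čech nerve of $\mathcal Q\to\mathrm{Bun}_G^{H\text{-gen}}$.

By Lemma 5(2), each $\mathcal Q_n^{\mathbf d}$ is proper and schematic over $\mathrm{Bun}_G$. So each $\mathcal Q_n$ lies in the class, and so does $\operatorname{colim}\mathcal Q_\bullet$. This colimit is the image of $\mathcal Q$, which is Zariski equivalent to $\mathrm{Bun}_G^{H\text{-gen}}$ by Lemma 5(1). ∎

## 6. The three models agree

We first recall the models.

**Domains.** Let $\mathrm{Dom}$ be the category of pairs $(S,U)$, with $S$ affine and $U$ a domain over $S$. A morphism $(S,U)\to(T,W)$ is a map $g:S\to T$ with $U\subset g^{-1}W$. A *moduli problem of generic data* is a presheaf of spaces $F$ on $\mathrm{Dom}$. Its prestack is
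$$F^{\rm gen}(S)=\operatorname*{colim}_UF(S,U).$$
Examples are $\mathrm{GMap}(Y)$, $\mathrm{GSect}(E)$ and $\mathrm{Bun}_G^{H\text{-gen}}$.

**The Ran space.** For a nonempty finite set $I\subset X(S)$, let $U_I$ be the complement of the union of the graphs of its elements. Define a simplicial prestack by
$$F^{\rm Ran}_n(S)=\coprod_{I_0\subseteq\cdots\subseteq I_n}F(S,U_{I_0}).$$
Faces omit a set, restricting to $U_{I_1}$ when $I_0$ is omitted. Degeneracies repeat a set. Thus $F_0^{\rm Ran}$ is the usual prestack over the Ran space, and $F_\bullet^{\rm Ran}$ is the bar construction of the monad that enlarges $I$ [Bar, §5]. The Ran model is the realization $|F_\bullet^{\rm Ran}|$.

**Quasi-maps.** This model is the quotient of $\mathrm{QSect}(E)$ by generic agreement. For $S=\mathrm{pt}$, $V=\mathcal O^{n+1}$ and $E=X\times Y$ with $Y\subset\mathbb P^n$ locally closed, $\mathrm{QSect}(E)$ is the space of quasi-maps to $Y$.

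For $B$-reductions one uses Drinfeld's compactification $\overline{\mathrm{Bun}}_B$ [BG]. Let $C$ be the quotient of $B$ by its unipotent radical, and $V^\lambda$ the irreducible representation of highest weight $\lambda$. An $S$-point of $\overline{\mathrm{Bun}}_B$ consists of a $G$-torsor $P$ and a $C$-torsor $P_C$ on $S\times X$, with maps
$$\kappa_\lambda:\lambda(P_C)\to V^\lambda_P\qquad(\lambda\text{ dominant})$$
that are nonzero on every fibre. They must satisfy the Plücker relations: $\kappa_0=\mathrm{id}$, and $\kappa_\lambda\otimes\kappa_\mu=\kappa_{\lambda+\mu}$ under the inclusion $V^{\lambda+\mu}\subset V^\lambda\otimes V^\mu$. Where the $\kappa_\lambda$ do not vanish, such data are the same as a $B$-reduction. This gives a map $\overline{\mathrm{Bun}}_B\to\mathrm{Bun}_G^{B\text{-gen}}$.

In both cases *generic agreement*, written $\sim$, is the Čech groupoid of the map to the domain model. By Lemma 4 and separatedness, two sections that agree on some domain agree wherever both are defined. So this is the groupoid used in [Bar, §§3–4].

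**Theorem B.**

1. *For every presheaf $F$ on $\mathrm{Dom}$, the map $|F^{\rm Ran}_\bullet|\to F^{\rm gen}$ is an fppf equivalence.*
2. *The maps $\mathrm{QSect}(E)/{\sim}\to\mathrm{GSect}(E)$ and $\overline{\mathrm{Bun}}_B/{\sim}\to\mathrm{Bun}_G^{B\text{-gen}}$ are Zariski equivalences.*

*Consequently, all these maps induce equivalences on D-modules.*

*Proof.* **(1)** By the bar formula for a colimit over a poset,
$$|F_\bullet^{\rm Ran}|(S)=\operatorname*{colim}_IF(S,U_I).$$
Both this prestack and $F^{\rm gen}$ commute with colimits in $F$. So we may assume that $F$ is represented by an object $(T,W)$. Then
$$F(S,U)=\{g:S\to T\ \mid\ U\subset g^{-1}W\},$$
and both colimits are filtered unions of subsets of $\mathrm{Hom}(S,T)$.

Taking $U=g^{-1}W$ shows that $F^{\rm gen}=T$. The Ran model is the sieve of those $g:S\to T$ for which $g^{-1}W$ contains some $U_I$. We must show that this sieve is an fppf covering.

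By Lemma 4, we may assume that $W$ contains the complement of a relative effective Cartier divisor $D$ of constant degree $d$. If $d>0$, then $D\to T$ is a finite flat cover. After base change along it, $D$ contains the graph of the tautological section. Subtracting this graph leaves a relative effective Cartier divisor of degree $d-1$. By induction, $D$ is fppf-locally a sum of graphs. So $W$ fppf-locally contains some $U_I$, as required.

**(2)** The quotient of a prestack by the Čech groupoid of a map is the image of that map. So only Zariski-local surjectivity needs proof. For $\mathrm{QSect}(E)$ this is Lemma 5(1).

For $\overline{\mathrm{Bun}}_B$, let $P$ be a $G$-torsor on $S\times X$, with a $B$-reduction $(P_C,\kappa_\lambda)$ on a domain $U$. We extend these data to $S\times X$, working locally on $S$ and shrinking $U$ as needed.

Put $A=G/[G,G]$. The kernel $C'$ of $C\to A$ is a torus, so $C\cong C'\times A$. The $A$-component of $P_C$ is the restriction of $P/[G,G]$, which is defined on all of $S\times X$. The $C'$-component is trivial after shrinking. So $P_C$ extends to $S\times X$ in such a way that $\kappa_\lambda$ extends whenever $\lambda$ is a character of $G$.

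By Lemma 4, we may take $U$ to be the complement of a relative divisor $D$. Let $2\rho^\vee$ be the sum of the positive coroots. Twist $P_C$ so that $\lambda(P_C)$ is replaced by
$$\lambda(P_C)\bigl(-r\langle\lambda,2\rho^\vee\rangle D\bigr).$$
This changes nothing on $U$, and nothing for characters of $G$. Every other dominant $\lambda$ has $\langle\lambda,2\rho^\vee\rangle>0$. So for large $r$, the map $\kappa_\lambda$ extends for every $\lambda$ in a finite generating set of the monoid of dominant weights.

Since $V^{\lambda+\mu}$ is a direct summand of $V^\lambda\otimes V^\mu$, the Plücker relations on $U$ show that every $\kappa_\lambda$ extends. The extensions are nonzero on every fibre, and they satisfy the relations because $U$ is schematically dense. This is the required point of $\overline{\mathrm{Bun}}_B$.

The statement on D-modules follows from (D2). ∎

## References

- [Ar] D. Arinkin, *Irreducible connections admit generic oper structures*, arXiv:1602.08989.
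- [Ban] J. Banecki, *Retract rational varieties are uniformly retract rational*, arXiv:2411.17892.
- [Bar] J. Barlev, *D-modules on spaces of rational maps and on other generic data*, arXiv:1204.3469.
- [BG] A. Braverman and D. Gaitsgory, *Geometric Eisenstein series*, Invent. Math. 150 (2002), 287–384.
- [BKS] D. Beraldo, D. Kazhdan and T. M. Schlank, *Contractibility of the space of generic opers for classical groups*, arXiv:1801.00655.
- [DS] V. Drinfeld and C. Simpson, *B-structures on G-bundles and local triviality*, Math. Res. Lett. 2 (1995), 823–829.
- [El] E. Elmanto, *Motivic contractibility of the space of rational maps*, Ph.D. thesis, Northwestern University, 2018.
- [Ga] D. Gaitsgory, *Contractibility of the space of rational maps*, Invent. Math. 191 (2013), 91–196.
- [Gr] N. Grantcharov, *Non-abelian Poincaré duality and Drinfeld's proof of contractibility of rational maps*, seminar notes, University of Chicago.
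- [GR1] D. Gaitsgory and N. Rozenblyum, *Crystals and D-modules*, Pure Appl. Math. Q. 10 (2014); arXiv:1111.2087.
- [GR2] D. Gaitsgory and N. Rozenblyum, *A Study in Derived Algebraic Geometry*, Vol. II, Math. Surveys Monogr. 221, AMS, 2017.
- [Lu1] J. Lurie, *Higher Topos Theory*, Ann. of Math. Stud. 170, Princeton University Press, 2009.
- [Lu2] J. Lurie, lecture notes for Math 282y, Harvard University, 2014, Lectures 13–17.
- [Ni] N. Nitsure, *Construction of Hilbert and Quot schemes*, in *Fundamental Algebraic Geometry*, Math. Surveys Monogr. 123, AMS, 2005.
- [St] R. Steinberg, *Regular elements of semisimple algebraic groups*, Publ. Math. IHÉS 25 (1965), 49–80.
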